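\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{problemA}{\textbf{Problem A}}
\newtheorem*{problemC}{\textbf{Asymptotic Problem C}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{fact}{\textbf{Fact}}
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\QQ}{\overline{\Q}}
\newcommand{\ZZ}{\Z\{z\}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[EXCEPTIONAL SETS AND SMALL INTEGER COEFFICIENTS]{ON EXCEPTIONAL SETS OF TRANSCENDENTAL FUNCTIONS WITH SMALL INTEGER COEFFICIENTS: OPTIMAL GROWTH AND THE BLASCHKE CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

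\subjclass[2020]{Primary 11J81, Secondary 30B10, 30J10, 11K55}
\keywords{Mahler problem, exceptional set, bounded coefficients, Blaschke condition}

\begin{abstract}
Marques and Moreira showed that each set $S$ of algebraic points of the unit disc which contains $0$ and is symmetric about the real axis is the exceptional set of a transcendental power series with integer coefficients. We prove that the coefficients can be made to grow as slowly as we wish and to vanish outside a set of density zero, but cannot in general be bounded. This answers a question of Francisco and Marques. We then prove that the series with bounded integer coefficients and exceptional set $S$ form a set of positive Hausdorff dimension if and only if $\sum_{\alpha\in S}(1-|\alpha|)<\infty$. In that case, for coefficients in $\{0,\ldots,M\}$, the exponential of the dimension is $(M+1)\prod_{\alpha\in S\setminus\{0\}}|\alpha|$ up to an absolute additive constant.
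\end{abstract}

\maketitle

\section{Introduction}

An analytic function is \textit{transcendental} if it is not algebraic over $\C(z)$. Write $\D$ for the open unit disc, $\QQ$ for the field of algebraic numbers and $\ZZ$ for the ring of power series with integer coefficients which converge in $\D$. The \textit{exceptional set} of $f\in\ZZ$ is
\[
S_f=\{\alpha\in\QQ\cap\D\ :\ f(\alpha)\in\QQ\}.
\]
It contains $0$ and is \textit{symmetric}, that is, stable under complex conjugation. A subset of $\QQ\cap\D$ with these two properties will be called \textit{admissible}.

The construction of transcendental functions with prescribed arithmetic behavior goes back to Weierstrass and St\"ackel \cite{St}. For integer coefficients, Mahler \cite{M} obtained as exceptional sets all the admissible sets which contain every algebraic conjugate in $\D$ of each of their elements. Marques and Moreira \cite[Theorem 1]{MM} removed this restriction, and so solved the integer version of Problem C of Mahler's book \cite[Chap.~3]{Mbook}: \textit{for each admissible $S$ there are uncountably many transcendental $f\in\ZZ$ with $S_f=S$}. Later work treats coefficients having no prime factors other than $2$ and $3$ \cite{MM2}, and functions of several variables \cite{LMM}.

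These results do not say how small the coefficients can be. Mahler had raised this issue for the largest admissible set.

\begin{problemA}
Can a transcendental $f\in\ZZ$ with bounded coefficients satisfy $S_f=\QQ\cap\D$?
\end{problemA}

This problem is open (see \cite{Ma} for a recent account). Francisco and Marques \cite{FM1,FM2} showed that the answer is positive if the coefficients need only be bounded on a set of indices of density one, and in \cite{FM2} they proposed the corresponding question for all exceptional sets.

\begin{problemC}
Is each admissible set the exceptional set of a transcendental $f\in\ZZ$ whose coefficients are bounded on a set of indices of density one?
\end{problemC}

They solved it for the sets considered by Mahler, and for sets invariant under multiplication by infinitely many roots of unity. Our first theorem solves it in general, for all derivatives at once, and finds the exact growth conditions under which the theorem of Marques and Moreira remains true.

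\begin{theorem}\label{t1}
Let $\phi:\Z_{\ge0}\to[0,\infty)$ be non-decreasing and unbounded, and let $S_0,S_1,\ldots$ be admissible sets. Then there are uncountably many transcendental functions $f=\sum a_nz^n\in\ZZ$ such that
\[
S_{f^{(m)}}=S_m\quad(m\ge0),\qquad |a_n|\le\phi(n)\quad(n\ge0),
\]
and $a_n=0$ outside a set of indices of density zero. On the other hand, there is an admissible set which is not the exceptional set of any series with bounded integer coefficients.
\end{theorem}

We are thus led to ask which sets allow bounded coefficients. Put $\|\sum a_nz^n\|=\sup|a_n|$, let $\B=\{f\in\ZZ:\|f\|<\infty\}$ and, for an integer $M\ge1$, let $\B_M$ be the set of series with coefficients in $\{0,1,\ldots,M\}$. Define
\[
\E(S)=\{f\in\B:S_f=S\},\qquad \E_M(S)=\E(S)\cap\B_M .
\]
Adding $c/(1-z)$ with $c\in\Z$ does not change $S_f$, so $\E(S)$ is a countable union of translates of the sets $\E_M(S)$. Two series are at distance $e^{-n}$ if they first differ at the coefficient of $z^n$, and $\dim$ denotes Hausdorff dimension for this metric, with $\dim\emptyset=0$. Thus $\dim\B_M=\log(M+1)$. Only countably many elements of $\ZZ$ are algebraic functions \cite[Corollary 1]{MM}, so a set of positive dimension contains uncountably many transcendental functions.

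Given $\varepsilon:S\to(0,\infty)$, an \textit{$\varepsilon$-perturbation} of $S$ is an admissible set which is the image of $S$ under an injection $\alpha\mapsto\alpha'$ with $|\alpha'-\alpha|<\varepsilon(\alpha)$. Our main result is the following characterization.

\begin{theorem}\label{t2}
For an admissible set $S$, the following are equivalent:
\begin{itemize}
\item[(a)] $S$ satisfies the Blaschke condition $\sum_{\alpha\in S}(1-|\alpha|)<\infty$;
\item[(b)] $\dim\E(S)>0$;
\item[(c)] for some $\varepsilon$, every $\varepsilon$-perturbation of $S$ is the exceptional set of at least one function in $\B$.
\end{itemize}
These conditions imply that
\begin{itemize}
\item[(d)] $S$ is the exceptional set of uncountably many transcendental functions in $\B$.
\end{itemize}
If $S$ is covered by finitely many discs properly contained in $\D$ (tangency is allowed), and in particular if $S\subseteq\R$, then all four conditions are equivalent.
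\end{theorem}

The covering hypothesis cannot be dropped (Remark \ref{r1}). Condition (a) means that
\[
\Pi(S):=\prod_{\alpha\in S\setminus\{0\}}|\alpha|^{-1}
\]
is finite. This number alone controls the size of the coefficients and the dimension. The cardinality of $S$ and the degrees and heights of its elements play no role.

\begin{theorem}\label{t3}
Let $S$ be admissible with $\Pi(S)<\infty$, and let $M\ge1$ be an integer.
\begin{itemize}
\item[(i)] If $M\ge200\sqrt{\Pi(S)^2-1}$, then $\dim\E_M(S)>0$.
\item[(ii)] For every $M$,
\[
\left|e^{\dim\E_M(S)}-\frac{M+1}{\Pi(S)}\right|\le100 .
\]
\end{itemize}
\end{theorem}

For example, the coefficients $0$ and $1$ suffice whenever $\Pi(S)\le1+10^{-5}$. The linear growth in $\Pi(S)$ in (i) is optimal: if $S=\{0,1/b\}$ with an integer $b>M+1$, then $f\in\B_M$ is determined by $f(1/b)$, so $\E_M(S)$ is countable. We have not optimized the numerical constants.

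We do not settle Problem A. When (a) fails, our results show that $\E(S)$ is small, but they do not decide, for a given $S$, whether it contains a transcendental function.

The main tool is a way of rounding a real power series to an integer one without changing its values on an infinite set. It rests on the method by which the Koml\'os conjecture was recently proved \cite{GFL,KL}.

\section{Key lemmas}

A \textit{rule} assigns to each finite real sequence $(h_0,\ldots,h_{n-1})$, including the empty one, a closed interval of length $1$ contained in $[-5/4,5/4]$. A sequence \textit{obeys} the rule if each term lies in the interval assigned to the preceding terms.

Our first lemma is a variant of the vector balancing theorem of Guo, Fang and Lu \cite{GFL}, which builds on a transform of Banaszczyk \cite{Ba}. We need intervals in place of signs, and infinitely many vectors. The splitting argument below is that of Karingula and Lovett \cite{KL}. The cosine density is the one used in \cite{GFL}, where it is credited to Smirnov and Vershynin.

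\begin{lemma}\label{l1}
Let $\ell_i(h)=\sum_{n\ge0}\ell_{i,n}h_n$, $i\ge1$, be real linear forms, each involving finitely many variables, with $\sum_i\ell_{i,n}^2\le1$ for every $n$. Then there is a rule such that every infinite sequence $h$ obeying it satisfies $|\ell_i(h)|\le20$ for all $i$.
\end{lemma}

\begin{proof}
Put $a=5/4$. We give $\R^d\times\{0,1\}^m\subseteq\R^{d+m}$ the product of Lebesgue measure and counting measure.

\begin{fact}
Let $\rho$ be a probability density on $\R^d\times\{0,1\}^m$ which vanishes outside a compact convex set $K\subseteq\R^{d+m}$, and let $b$ be its barycenter. Suppose that $v_0,\ldots,v_{N-1}\in\R^d\times\{0\}$ satisfy
\begin{equation}\label{overlap}
\int\min\{\rho(x),\rho(x+2av_n)\}\,dx\ge\frac45\qquad(0\le n<N).
\end{equation}
Then there is a rule such that $b+\sum_{n<N}h_nv_n\in K$ whenever $(h_0,\ldots,h_{N-1})$ obeys it.
\end{fact}

We prove this by induction on $N$, for all $m$ simultaneously. For $N=0$ it says that $b\in K$. Let $N\ge1$ and $v=v_{N-1}$. For a function $\eta\ge0$, define
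\begin{align*}
T\eta(x,0)&=\tfrac12\max\{\eta(x-av),\eta(x+av)\},\\
T\eta(x,1)&=\tfrac12\min\{\eta(x-av),\eta(x+av)\}.
\end{align*}
The sum of these two values is the average of $\eta(x-av)$ and $\eta(x+av)$. Hence $T$ preserves integrals, and $T\rho$ has barycenter $(b,s)$, where $s\ge2/5$ by \eqref{overlap}. Moreover, $T$ is monotone and commutes with translations by $\R^d\times\{0\}$. Applying it to the integrand of \eqref{overlap}, we see that $T\rho$ satisfies \eqref{overlap} for the vectors $(v_n,0)$.

Let $K'$ be the set of $(x,t)\in\R^{d+m}\times[0,1]$ for which there is a real $c$ with
\[
-a\le c\le c+2at\le a,\qquad x+cv\in K,\qquad x+(c+2at)v\in K.
\]
It is compact and convex, being the projection of a compact convex set. If $T\rho(x,0)>0$, then one of $x\pm av$ lies in $K$, and if $T\rho(x,1)>0$, then both do. So $T\rho$ vanishes outside $K'$. By induction, some rule guarantees that $(x,s)\in K'$ for $x=b+\sum_{n<N-1}h_nv_n$. Take a corresponding $c$ and assign $[c,c+1]$ to $(h_0,\ldots,h_{N-2})$. Since $2as\ge1$ and $K$ is convex, this proves the fact.

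Now fix $d$ and choose $N$ so that $\ell_1,\ldots,\ell_d$ involve only $h_0,\ldots,h_{N-1}$. Take $m=0$, $v_n=(\ell_{i,n})_{i\le d}$, $K=[-20,20]^d$ and $\rho=\psi^2$, where
\[
\psi(x)=20^{-d/2}\prod_{i=1}^d\cos(\pi x_i/40)
\]
on $K$ and $\psi=0$ elsewhere. Then $b=0$. The partial derivatives of the Lipschitz function $\psi$ are orthogonal in $L^2$ and have norm $\pi/40$. So, if $w$ has Euclidean length at most $2a$, the Cauchy--Schwarz inequality gives
\[
\tfrac12\|\rho(\cdot+w)-\rho\|_{L^1}\le\|\psi(\cdot+w)-\psi\|_{L^2}\le\frac{2a\pi}{40}=\frac{\pi}{16}<\frac15 .
\]
This implies \eqref{overlap}, and we obtain a rule which works for $\ell_1,\ldots,\ell_d$.

It remains to let $d\to\infty$. For $n\ge N$, let $W_n^d$ be the set of $h\in[-a,a]^n$ with $|\ell_i(h)|\le20$ for $i\le d$. These sets satisfy
\[
W_n^d=\{h\in\R^n:\{h\}\times[c,c+1]\subseteq W_{n+1}^d\text{ for some }c\},
\]
and we use this relation to define $W_n^d$ for $n<N$. By downward induction, the sets $W_n^d$ are compact, $W_n^{d+1}\subseteq W_n^d$, and $W_n^d$ contains every sequence of length $n$ obeying the rule just found. Put $W_n=\bigcap_dW_n^d$. Then $W_0$ contains the empty sequence. For $h\in W_n$, the possible values of $c$ form a nonempty compact set which decreases as $d$ grows. Hence $\{h\}\times[c,c+1]\subseteq W_{n+1}$ for some $c$. Assigning this interval to $h$, and $[0,1]$ to the sequences outside $\bigcup_nW_n$, gives the required rule.
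\end{proof}

In the next two lemmas, $\Sigma\subseteq\D\setminus\{0\}$ is a countable symmetric set with $\Pi(\Sigma)<\infty$. Its points need not be algebraic. The function
\[
g_\Sigma(z)=\prod_{\alpha\in\Sigma}\frac{1-z/\alpha}{1-\overline\alpha z}=1+\sum_{j\ge1}g_jz^j
\]
is $\Pi(\Sigma)$ times the Blaschke product of $\Sigma$. It has real coefficients, its zero set in $\D$ is $\Sigma$, and $|g_\Sigma|\le\Pi(\Sigma)$ in $\D$. By Parseval's identity,
\begin{equation}\label{sigma}
\sum_{j\ge1}g_j^2\le\sigma(\Sigma)^2,\qquad\text{where }\sigma(\Sigma):=\sqrt{\Pi(\Sigma)^2-1}.
\end{equation}

Choosing a multiplier term by term, so that a product has integer coefficients, is a device of Harbater \cite[Lemma 1.5]{H} which is also used in \cite{MM}. Rounding to the nearest integer would lead to a bound involving $\sum|g_j|$, which may be infinite. Lemma \ref{l1} lets us use \eqref{sigma} instead. For finite $\Sigma$, related approximations occur in the study of self-affine sets with interior points, for instance in \cite{HS}, where the hypothesis depends on the number of points.

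\begin{lemma}\label{l2}
Let $u$ be a real power series with $\|u\|<\infty$, and let $Z$ be a countable set of pairs $(\beta,\zeta)$ with $\beta\in\D\setminus(\Sigma\cup\{0\})$ and $\zeta\in\C$. Then there is $f\in\B$ such that $f=u$ on $\Sigma$, $f(\beta)\ne\zeta$ for all $(\beta,\zeta)\in Z$, and
\[
\|f-u\|\le\tfrac54+48\,\sigma(\Sigma).
\]
In particular, if $\|u\|\le3/4$, then $\|f\|\le50\,\Pi(\Sigma)$.
\end{lemma}

\begin{proof}
Write $g=g_\Sigma$, $\sigma=\sigma(\Sigma)$ and $L=200$. Enlarging $Z$ if needed, list it as $(\beta_k,\zeta_k)_{k\ge1}$. The mean of $|\re\omega|$ over the unit circle is $2/\pi$. Hence there is $\omega_k$ of modulus $1$ such that the numbers $r_{k,j}=\re(\omega_k\beta_k^j)$ satisfy
\begin{equation}\label{phase}
\sum_{j=0}^{L-1}|r_{k,j}|\ge\frac2\pi\sum_{j=0}^{L-1}|\beta_k|^j>120|\beta_k|^L.
\end{equation}
By \eqref{sigma}, we can choose integers $\Delta_k\ge1$ so large that
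\begin{equation}\label{gaps}
\frac54\cdot\frac{|\beta_k|^{\Delta_k}}{1-|\beta_k|}\le1,\qquad \frac54L\sup_{j\ge\Delta_k}|g_j|\le2^{-k}\sigma .
\end{equation}
Set $n_1=0$, $n_{k+1}=n_k+L+\Delta_k$, $I_k=\{n_k,\ldots,n_k+L-1\}$ and $I=\bigcup_kI_k$. Consider the following forms in the variables $h_n$, $n\notin I$:
\[
\Phi_i(h)=\sum_{n<i,\ n\notin I}g_{i-n}h_n\quad(i\ge0),\qquad
\Psi_k(h)=\sum_{j=L}^{L+\Delta_k-1}r_{k,j}h_{n_k+j}\quad(k\ge1).
\]
Each variable occurs in at most one $\Psi_k$, with a coefficient of modulus at most $|\beta_k|^L$. Thus Lemma \ref{l1} applies to the family of all $\Phi_i/(\sqrt2\sigma)$ and $\Psi_k/(\sqrt2|\beta_k|^L)$. (If $\sigma=0$, the $\Phi_i$ vanish and are omitted.) It gives a rule for $(h_n)_{n\notin I}$ which guarantees
\begin{equation}\label{forms}
|\Phi_i(h)|\le29\sigma,\qquad|\Psi_k(h)|\le29|\beta_k|^L .
\end{equation}

We take $f=u+gh$, where the coefficients of $h=\sum h_nz^n$ are chosen in order. The coefficient of $z^n$ in $f$ is $h_n$ plus a real number determined by $h_0,\ldots,h_{n-1}$. So any closed interval of length $1$ contains a value of $h_n$ which makes this coefficient an integer, and we always choose such a value. For $n\notin I$ we use the interval given by the rule. On reaching $n_k$, we compute
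\[
\tau_k=\omega_k\beta_k^{-n_k}\Bigl(\frac{\zeta_k-u(\beta_k)}{g(\beta_k)}-\sum_{n<n_k}h_n\beta_k^n\Bigr)
\]
and take $\epsilon_k\in\{\pm1\}$ with $\epsilon_k\re\tau_k\le0$. For $0\le j<L$, we then choose $h_{n_k+j}$ in $[1/4,5/4]$ or in $[-5/4,-1/4]$, so that $\epsilon_kr_{k,j}h_{n_k+j}\ge0$.

Since $\|h\|\le5/4$, the function $h$ is analytic in $\D$. Therefore $f\in\ZZ$ and $f=u$ on $\Sigma$. If $f(\beta_k)=\zeta_k$, then $\sum_{j\ge0}r_{k,j}h_{n_k+j}=\re\tau_k$. This is impossible, because \eqref{phase}, \eqref{forms} and \eqref{gaps} yield
\[
\epsilon_k\sum_{j\ge0}r_{k,j}h_{n_k+j}>(30-29-1)|\beta_k|^L=0.
\]
Finally, for $n_k\le i<n_{k+1}$, the coefficient of $z^i$ in $f-u$ is
\[
h_i+\Phi_i(h)+\sum_{n\in I_k,\ n<i}g_{i-n}h_n+\sum_{l<k}\sum_{n\in I_l}g_{i-n}h_n .
\]
The first two terms have moduli at most $5/4$ and $29\sigma$. The third has modulus at most $\frac54\sqrt L\sigma\le18\sigma$ by Cauchy--Schwarz, and the fourth at most $\sigma$ by \eqref{gaps}. This proves the bound. The last assertion follows from $2+48\sigma\le50\Pi(\Sigma)$.
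\end{proof}

We next find many series with common values on $\Sigma$. A \textit{cylinder of length $n$} is the set of series whose first $n$ coefficients form a given word. The proof combines the box principle with passage to a well-chosen subtree, a technique due to Furstenberg (see \cite{Fu}).

\begin{lemma}\label{l3}
Let $X$ be the set of series with coefficients in a given set of $q$ integers, and let $1<\lambda<q/\Pi(\Sigma)$. Then there is a Borel probability measure $\nu$ on $X$ such that each cylinder of length $n$ has measure at most $\lambda^{-n}$ and, for every $\alpha\in\Sigma$, the function $f\mapsto f(\alpha)$ is constant $\nu$-almost everywhere.
\end{lemma}

\begin{proof}
Fix a finite symmetric $F\subseteq\Sigma$, and identify the $q^N$ words of length $N$ with polynomials of degree less than $N$. Their values at $\alpha\in F$ are bounded independently of $N$. So these values are covered by $O(|\alpha|^{-N})$ sets of diameter $|\alpha|^N$ if $\alpha$ is real, and by $O(|\alpha|^{-2N})$ such sets otherwise. Using one point from each conjugate pair, we find a set $\mathcal A$ of at least $c(q/\Pi(\Sigma))^N$ words whose values at each $\alpha\in F$ differ by at most $|\alpha|^N$. Here $c>0$ does not depend on $N$.

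Let $\mathcal A_w$ be the set of words of $\mathcal A$ which begin with $w$. Choose $w$, of length $0\le|w|\le N$, to maximize $\lambda^{|w|}\#\mathcal A_w$, and put $N'=N-|w|$. Comparison with the empty word gives
\[
c(q/\Pi(\Sigma))^N\le\lambda^{|w|}\#\mathcal A_w\le\lambda^Nq^{N'},
\]
so $N'\to\infty$ with $N$. Delete the prefix $w$ from the words of $\mathcal A_w$, extend all of them by the same infinite tail, and take the uniform probability measure on the resulting subset of $X$. By maximality, it gives mass at most $\lambda^{-n}$ to each cylinder of length $n\le N'$. Moreover, $|f_1(\alpha)-f_2(\alpha)|\le|\alpha|^{N'}$ for $\alpha\in F$ and $f_1,f_2$ in its support.

Now let $F_k$ increase to $\Sigma$, and let $\nu_k$ be such a measure with $F=F_k$ and $N'\ge k$. As $X$ is compact, a subsequence converges weakly to a probability measure $\nu$. Cylinders are open and closed, so their bounds pass to $\nu$. Evaluation at $\alpha\in\Sigma$ is continuous on $X$, so $\iint|f_1(\alpha)-f_2(\alpha)|\,d\nu(f_1)\,d\nu(f_2)=0$.
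\end{proof}

The two remaining lemmas go in the opposite direction. In both, $F\subseteq\D\setminus\{0\}$ is finite and symmetric.

\begin{lemma}\label{l4}
If all the series in $X\subseteq\B_M$ have the same restriction to $F$, then
\[
e^{\dim X}\le\frac{M+1}{\Pi(F)}+100\qquad\text{and}\qquad\dim X\le6\left(\frac{M}{\Pi(F)}\right)^{2/3}.
\]
\end{lemma}

\begin{proof}
We may assume $X\neq\emptyset$. Write $\Pi=\Pi(F)$ and let $P_N$ be the number of cylinders of length $N$ which meet $X$. Then $\dim X\le\liminf N^{-1}\log P_N$.

The first bound is clear if $F=\emptyset$. Otherwise, let $V$ be the real vector space of maps $y:F\to\C$ with $y(\overline\alpha)=\overline{y(\alpha)}$, and let $x\in V$ be the common restriction. Multiplication by $z$ multiplies volumes in $V$ by $1/\Pi$. Put $E=\lfloor50\Pi\rfloor$. By Lagrange interpolation, each $y$ in a small ball $U\subseteq V$ about $0$ is the restriction of a real polynomial $u$ with $\|u\|\le3/4$. By Lemma \ref{l2}, it is also the restriction of some $w_y\in\B$ with $\|w_y\|\le E$.

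For a word $p$ of length $N$ in the alphabet $\{-E,\ldots,M+E\}$, let $V_p\subseteq V$ be the compact set of restrictions of the series with coefficients in this alphabet which begin with $p$. It is a translate of $z^NV_\emptyset$. The series in $X+w_y$ show that, for $y\in U$, the point $x+y$ lies in at least $P_N$ of the sets $V_p$. Integrating over $U$, we obtain
\[
P_N\vol(U)\le(M+1+2E)^N\,\Pi^{-N}\vol(V_\emptyset),
\]
which proves the first bound.

For the second, put $t=M/\Pi$ and fix $f_0\in X$. For $f\in X$, write $f-f_0=g_Fh$, where $h=\sum h_nz^n$ is analytic in $\D$ and has real coefficients. Parseval's identity on the circle $|z|^2=r^2=1-1/N$ gives
\[
e^{-1}\sum_{n<N}h_n^2\le\sum_{n\ge0}h_n^2r^{2n}\le\frac{M^2N}{\min_{|z|=r}|g_F(z)|^2}.
\]
The minimum tends to $\Pi^2$, because $F$ is finite. So $\sum_{n<N}h_n^2\le4t^2N$ for large $N$, uniformly in $f$. There are exactly $P_N$ vectors $(h_0,\ldots,h_{N-1})$, and the numbers $h_0,\ldots,h_{n-1}$ determine $h_n$ modulo $\Z$. For $s>0$ and $c\in\R$, comparison with an integral gives $\sum_{j\in\Z}e^{-s(c+j)^2}\le1+\sqrt{\pi/s}$. Summing $\exp(-s\sum_{n<N}h_n^2)$ over our vectors, starting with the last coordinate, we get
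\[
P_N\,e^{-4st^2N}\le\bigl(1+\sqrt{\pi/s}\bigr)^N .
\]
The choice $s=t^{-4/3}$ yields $N^{-1}\log P_N\le(4+\sqrt\pi)t^{2/3}\le6t^{2/3}$.
\end{proof}

Let $\mathcal G_M$ be the compact set of $G\in\B$ with $\|G\|\le M$ and $G(0)\ne0$. If two distinct elements of $\B_M$ agree on $F$, then their difference, divided by a power of $z$, is an element of $\mathcal G_M$ which vanishes on $F$.

\begin{lemma}\label{l5}
Suppose that $\Pi(F)>2M+1$. Then, by moving the points of $F$ as little as we please, we can obtain a symmetric set $F'$ of algebraic numbers, of the same cardinality and disjoint from any given finite set, such that each element of $\B_M$ is determined by its restriction to $F'$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_s$ be the points of $F$ in the closed upper half-plane. If $\alpha_i$ is real, put $e_i=1$ and let $U_i$ be a closed interval centered at $\alpha_i$. Otherwise put $e_i=2$ and let $U_i$ be a closed disc centered at $\alpha_i$ and disjoint from $\R$. We take the $U_i$ pairwise disjoint and so small that $0<|z|<r_i<1$ on $U_i$, for some numbers $r_i$ with $(2M+1)\prod r_i^{e_i}<1$.

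Let $Y$ be the set of $(z_i)\in\prod U_i$ such that some $G\in\mathcal G_M$ vanishes at all the $z_i$. It is closed, by compactness. It suffices to prove that $Y$ has measure zero, since its complement then contains a nonempty open set, in which we can choose suitable algebraic coordinates.

Suppose that $G$ has a zero of order $k_i+1$ at each $z_i$, and let $p$ be the sum of its first $N$ terms. Then $p^{(k_i)}(z_i)=O(N^{k_i}|z_i|^N)$, while $p^{(k_i+1)}(z_i)$ has a nonzero limit. A polynomial $P$ of degree less than $N$ with $P'(z)\neq0$ has a root within $N|P(z)/P'(z)|$ of $z$. Hence, for all large $N$, each $z_i$ is within $r_i^N$ of a root of a nonzero polynomial among $p,p',p'',\ldots$. There are at most $(2M+1)^N$ possible $p$, each with at most $N^2$ such roots. Thus $Y\subseteq\liminf Y_N$, for sets $Y_N$ of measure at most
\[
(2M+1)^N\prod_{i=1}^s\pi N^2r_i^{e_iN}.
\]
This tends to $0$, and the lemma follows.
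\end{proof}

\section{The proofs of the theorems}

\subsection{Proof of Theorem \ref{t1}}
We may assume $\phi(n)\le n$. Let $\alpha_1,\alpha_2,\ldots$ list the nonzero algebraic points of $\D$ in the closed upper half-plane, each infinitely often, and let $m_k$ be the number of $j<k$ with $\alpha_j=\alpha_k$. Let $T_k$ be the set of algebraic elements of the field $\R(\alpha_k)$ if $\alpha_k\in S_{m_k}$, and the set of its transcendental elements otherwise. In both cases $T_k$ is dense in $\R(\alpha_k)$. By symmetry, $f\in\ZZ$ has the required exceptional sets if $f^{(m_k)}(\alpha_k)\in T_k$ for all $k$.

Let $q_k$ be the minimal polynomial of $\alpha_k$ over $\R$, and put $Q_0=1$, $Q_k=q_1\cdots q_k$ and $d_k=\deg Q_k$. Since $Q_k(0)\ne0$, the congruence
\[
z^{kd_k}\Lambda_k(R)\equiv R\pmod{Q_k}
\]
defines a linear operator $\Lambda_k$ on the real polynomials of degree less than $d_k$. Let $C_k$ be its operator norm for $\|\cdot\|$.

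We modify a polynomial $p=A+z^NR$, with $A\in\Z[z]$ and $R\in\R[z]$, in stages. At the start of stage $k$ we shall have
\[
\deg R<d_{k-1},\qquad\|R\|\le1/2,\qquad\phi(N)\ge C_k+1.
\]
For $k=1$, take $A=R=0$ and $N$ large.

Stage $k$ begins by adding $cQ_{k-1}$ to $R$, where $c\in\R[z]$ and $\deg c<\deg q_k$. As $Q_{k-1}$ vanishes at $\alpha_k$ to order exactly $m_k$, this changes $p^{(m_k)}(\alpha_k)$ by $\alpha_k^Nc(\alpha_k)Q_{k-1}^{(m_k)}(\alpha_k)$. As a function of $c$, this is a real linear bijection onto $\R(\alpha_k)$. We can therefore choose $c$ so that $\|R\|\le1$ and $p^{(m_k)}(\alpha_k)\in T_k$, and at least two different values in $T_k$ can be reached.

Next write $\Lambda_k(R)=H+R^*$, with both terms of degree less than $d_k$, $H\in\Z[z]$ and $\|R^*\|\le1/2$. Make the replacement
\[
(A,N,R)\longmapsto(A+z^{N+kd_k}H,\ N+kd_k,\ R^*).
\]
It preserves $p$ modulo $Q_k$, and $\|H\|\le C_k+1$. We perform this step at least once, and repeat it until $\phi(N)\ge C_{k+1}+1$. This ends stage $k$.

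A block added to $A$ in stage $k$ occupies $d_k$ consecutive places and starts $kd_k$ places after the previous value of $N$. So the blocks do not overlap, and their sum $f=\sum a_nz^n$ satisfies $|a_n|\le\phi(n)$. In particular $f\in\ZZ$. For every $k$, the number of $n\le x$ with $a_n\ne0$ is at most $x/k+O_k(1)$, so these indices have density zero.

Since $|z^NR(z)|\le|z|^N/(1-|z|)$, the polynomials $p$ converge to $f$ locally uniformly in $\D$. After the choice of $c$ in stage $k$, the class of $p$ modulo $Q_k$ never changes, and so neither does $p^{(m_k)}(\alpha_k)$. Hence $f^{(m_k)}(\alpha_k)$ is the chosen element of $T_k$. The choices available at each stage produce uncountably many functions, of which only countably many are algebraic.

For the last assertion, note that $f\in\B_M$ is determined by $f(1/(M+2))$. So only countably many $f\in\B$ are algebraic at all the points $1/2,1/3,\ldots$. But uncountably many admissible sets contain these points. \qed

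\subsection{Proof of Theorem \ref{t3}}
Put $\Sigma=S\setminus\{0\}$ and $\Pi=\Pi(S)$.

(i) The hypothesis gives $48\sigma(\Sigma)<M/4$. Choose a transcendental number $\gamma\in(0,1)$ close to $1$ and a small $t_0>0$ such that
\[
48\,\sigma(\Sigma\cup\{\gamma\})+t_0\Pi<M/4 .
\]
For $t\in[0,t_0]$, apply Lemma \ref{l2} to the set $\Sigma\cup\{\gamma\}$, with
\[
u_t(z)=\frac{M}{2(1-z)}+t\,g_\Sigma(z),\qquad Z=\bigl((\QQ\cap\D)\setminus S\bigr)\times\QQ .
\]
The coefficients of the resulting series $f_t$ are integers whose distance from $M/2$ is less than $5/4+M/4\le M/2+1$. Thus $f_t\in\B_M$. For $\alpha\in\Sigma$ we have $f_t(\alpha)=M/(2-2\alpha)\in\QQ$, and the choice of $Z$ then gives $f_t\in\E_M(S)$.

Since $g_\Sigma(\gamma)\ne0$, the values $f_t(\gamma)=u_t(\gamma)$ fill an interval of positive length. Evaluation at $\gamma$ is H\"older continuous on $\B_M$ with exponent $\log(1/\gamma)$. Hence $\dim\E_M(S)\ge\log(1/\gamma)>0$.

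(ii) Let $F\subseteq\Sigma$ be finite and symmetric. The elements of $\E_M(S)$ have only countably many restrictions to $F$, so Lemma \ref{l4} gives $e^{\dim\E_M(S)}\le(M+1)/\Pi(F)+100$. Letting $F$ increase to $\Sigma$ proves the upper bound.

For the lower bound, put $E=\lfloor50\Pi\rfloor$ and $q=M+1-2E$. It is enough to prove $e^{\dim\E_M(S)}\ge q/\Pi$, and we may assume $q/\Pi>1$. Take $1<\lambda<q/\Pi$, and let $\nu$ be the measure of Lemma \ref{l3} for the coefficients $E,\ldots,M-E$. Let $y_\alpha$ be the almost sure value of $f(\alpha)$ for $\alpha\in\Sigma$, so that $y_{\overline\alpha}=\overline{y_\alpha}$.

There is a real series $u$ with $\|u\|\le1/2$ and $y_\alpha+u(\alpha)\in\QQ$ for all $\alpha\in\Sigma$. To see this, list without repetition the points $\alpha_1,\alpha_2,\ldots$ of $\Sigma$ in the closed upper half-plane, let $q_k$ be the minimal polynomial of $\alpha_k$ over $\R$, and follow St\"ackel in setting
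\begin{equation}\label{stackel}
u=\sum_kc_kq_1\cdots q_{k-1},\qquad c_k\in\R[z],\quad\deg c_k<\deg q_k .
\end{equation}
The value $u(\alpha_k)$ depends only on $c_1,\ldots,c_k$, and as a function of $c_k$ it is an affine bijection onto $\R(\alpha_k)$. So we can make $y_{\alpha_k}+u(\alpha_k)$ algebraic with a $k$-th summand of norm at most $2^{-k-1}$.

For each $\beta\in(\QQ\cap\D)\setminus S$, the distribution of $f(\beta)$ under $\nu$ has at most countably many atoms. Let $Z$ be the set of pairs $(\beta,\xi-\eta)$, where $\beta$ is such a point, $\eta$ is one of the corresponding atoms and $\xi\in\QQ$. Lemma \ref{l2} provides $w\in\B$ with $\|w\|\le E$, $w=u$ on $\Sigma$ and $w(\beta)\ne\zeta$ for $(\beta,\zeta)\in Z$.

For $\nu$-almost every $f$, the series $f+w$ lies in $\B_M$ and is algebraic on $S$. If $\beta\in(\QQ\cap\D)\setminus S$ and $\xi\in\QQ$, then $\xi-w(\beta)$ is not an atom, so $f(\beta)+w(\beta)\ne\xi$ almost surely. There are countably many pairs $(\beta,\xi)$, and therefore $f+w\in\E_M(S)$ almost surely. The translate of $\nu$ by $w$ is thus carried by $\E_M(S)$, and gives mass at most $\lambda^{-n}$ to any set of diameter at most $e^{-n}$. By the mass distribution principle, $\dim\E_M(S)\ge\log\lambda$. Now let $\lambda\to q/\Pi$. \qed

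\subsection{Proof of Theorem \ref{t2}}
By Theorem \ref{t3}(i), condition (a) implies (b) and (d). It also implies (c), because if $\sum_{\alpha\in S}\varepsilon(\alpha)<\infty$, then every $\varepsilon$-perturbation of $S$ satisfies (a).

Suppose now that (a) fails. For each finite symmetric $F\subseteq S\setminus\{0\}$, the elements of $\E_M(S)$ have countably many restrictions to $F$. So Lemma \ref{l4} gives $\dim\E_M(S)\le6(M/\Pi(F))^{2/3}$. As $\Pi(F)$ can be arbitrarily large, $\dim\E_M(S)=0$ for every $M$, and (b) fails.

To see that (c) fails too, fix $\varepsilon$ and an enumeration of $S\setminus\{0\}$. At step $j=1,2,\ldots$, take the first unused point together with its conjugate. Select two possible algebraic replacements for this real point or conjugate pair, each of the same type. Then take a finite symmetric set $F_j$ of points still unused with $\Pi(F_j)>2j+1$, and replace it by a set $F_j'$ given by Lemma \ref{l5} for $M=j$. We can arrange that all the selected points are distinct, lie in $\D\setminus\{0\}$ and respect the bounds $\varepsilon$. Keeping $0$ fixed and choosing one of the two replacements at each step, we obtain uncountably many $\varepsilon$-perturbations of $S$, all containing $\bigcup_jF_j'$. However, only countably many elements of $\B_j$ are algebraic on $F_j'$, so only countably many elements of $\B$ are algebraic on $\bigcup_jF_j'$. Hence some of these perturbations are not exceptional sets of any element of $\B$.

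Finally, assume (d) and the covering hypothesis. Some $\E_M(S)$ is uncountable, so on each finite subset of $S$ two of its elements agree. By compactness, some $G\in\mathcal G_M$ vanishes on all of $S\setminus\{0\}$. We conclude with a classical argument on zeros of functions of moderate growth (compare \cite{SS}).

A disc properly contained in $\D$ lies in a region $\re w>2c$, where $c>0$, $|\xi|=1$ and $w=(\xi+z)/(\xi-z)$. We have
\[
\re w=\frac{1-|z|^2}{|\xi-z|^2},\qquad 1-|z|^2=\frac{4\re w}{|w+1|^2}.
\]
Since $|G(z)|\le2M/(1-|z|^2)$, the nonzero function $(\xi-z)^2G(z)$ is bounded by $2M/c$ on the half-plane $\re w>c$. Its zeros there satisfy the Blaschke condition of that half-plane, which gives
\[
\sum\frac{\re w-c}{|w+1|^2}<\infty .
\]
For the zeros with $\re w>2c$, each term is at least $(1-|z|^2)/8$. Thus $\sum(1-|\alpha|)$ converges over the points of $S$ in each disc of the covering, and (a) follows. \qed

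\begin{remark}\label{r1}
Without the covering hypothesis, (d) does not imply (a), as is shown by lacunary series of a kind going back to Mahler \cite{M}. The polynomials $P_k(z)=\prod_{j=0}^k(1-z^{3^j}-z^{2\cdot3^j})$ have coefficients $\pm1$. So the uncountably many series $\sum_{k\ge0}\pm z^{(k+3)!}P_k(z)$ have coefficients $0,\pm1$. The ratio of the first exponent of a block to the last exponent of the preceding block tends to infinity. For such series, \cite[Theorem 1]{M} states that the value at an algebraic $\alpha\in\D$ is algebraic if and only if all but finitely many blocks vanish at $\alpha$. Their common exceptional set is therefore
\[
S=\{0\}\cup\{\alpha:\alpha^{3^j}=(\sqrt5-1)/2\text{ for some }j\ge0\},
\]
and $\Pi(S)=\infty$. By Theorem \ref{t2}, in every example of this sort $\E(S)$ has dimension zero, and it becomes empty after a suitable, arbitrarily small, perturbation of $S$.
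\end{remark}

\begin{remark}
We also obtain an exact form of St\"ackel's theorem for $\B$. Let $\Sigma\subseteq\D\setminus\{0\}$ be countable and symmetric, and let $\Sigma^+$ be its part in the closed upper half-plane. Then $\Pi(\Sigma)<\infty$ if and only if, for every family of dense sets $T_\alpha\subseteq\R(\alpha)$, $\alpha\in\Sigma^+$, some $f\in\B$ satisfies $f(\alpha)\in T_\alpha$ for all $\alpha\in\Sigma^+$.

Indeed, if $\Pi(\Sigma)<\infty$, construct $u$ as in \eqref{stackel} with $u(\alpha)\in T_\alpha$, and apply Lemma \ref{l2}. Otherwise, choose disjoint finite symmetric sets $F_M\subseteq\Sigma$ with $\Pi(F_M)>2M+1$. As in the proof of Lemma \ref{l4}, the restrictions to $F_M$ of the $f\in\B$ with $\|f\|\le M$ form a set of volume $O((2M+1)^N\Pi(F_M)^{-N})$ for every $N$. This null set misses some translate of the set of points with coordinates in $\Q(i)$. Hence suitable translates $T_\alpha$ of $\Q$ or $\Q(i)$ admit no $f\in\B$.
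\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} W. Banaszczyk, Balancing vectors and Gaussian measures of $n$-dimensional convex bodies, \textit{Random Structures Algorithms} \textbf{12} (1998), 351--360.

\bibitem{FM1} R. Francisco, D. Marques, A note on an asymptotic version of a problem of Mahler, \textit{Bull. Aust. Math. Soc.} \textbf{107} (2023), 398--402.

\bibitem{FM2} R. Francisco, D. Marques, Some results on asymptotic versions of Mahler's problems, arXiv:2502.17090.

\bibitem{Fu} H. Furstenberg, Ergodic fractal measures and dimension conservation, \textit{Ergodic Theory Dynam. Systems} \textbf{28} (2008), 405--422.

\bibitem{GFL} S. Guo, E. X. Fang, J. Lu, Vector balancing via directional total variation, arXiv:2609.11189.

\bibitem{H} D. Harbater, Convergent arithmetic power series, \textit{Amer. J. Math.} \textbf{106} (1984), 801--846.

\bibitem{HS} K. G. Hare, N. Sidorov, Multidimensional self-affine sets: non-empty interior and the set of uniqueness, arXiv:1506.08714.

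\bibitem{KL} S. R. Karingula, S. Lovett, An elementary proof of the Koml\'os conjecture, arXiv:2609.20979.

\bibitem{LMM} J. Lelis, B. De Paula Miranda, C. G. Moreira, On the exceptional sets of transcendental analytic functions in several variables with integer coefficients, arXiv:2506.15914.

\bibitem{M} K. Mahler, Arithmetic properties of lacunary power series with integral coefficients, \textit{J. Austral. Math. Soc.} \textbf{5} (1965), 56--64.

\bibitem{Mbook} K. Mahler, \textit{Lectures on Transcendental Numbers}, Lecture Notes in Math. \textbf{546}, Springer, Berlin, 1976.

\bibitem{Ma} D. Marques, Algebraic values of transcendental power series with geometric coefficient moduli, arXiv:2607.23851.

\bibitem{MM} D. Marques, C. G. Moreira, On exceptional sets of transcendental functions with integer coefficients: solution of a problem of Mahler, \textit{Acta Arith.} \textbf{192} (2020), 313--327. Numbering as in arXiv:1708.09483.

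\bibitem{MM2} D. Marques, C. G. Moreira, On the exceptional set of transcendental functions with integer coefficients in a prescribed set: the Problems A and C of Mahler, \textit{J. Number Theory} \textbf{218} (2021), 272--287.

\bibitem{SS} H. S. Shapiro, A. L. Shields, On the zeros of functions with finite Dirichlet integral and some related function spaces, \textit{Math. Z.} \textbf{80} (1962), 217--229.

\bibitem{St} P. St\"ackel, Ueber arithmetische Eigenschaften analytischer Functionen, \textit{Math. Ann.} \textbf{46} (1895), 513--520.

\end{thebibliography}
\end{document}
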